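\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathbin}{mcy}{"78}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\indec}{\mathrm{indec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Efrat's shuffle theorem]{A Short Proof of Efrat's Shuffle Theorem for the $p$-Zassenhaus Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{(n,p)}$ be the $n$-th term of the $p$-Zassenhaus filtration of a free profinite group $S$. For $n<p$, Efrat expressed $H^2(S/S_{(n,p)},\Z/p)$ through the indecomposable quotient of the shuffle algebra. We give a short proof of this theorem, which uses no Hall sets, Lyndon words or restricted Lie algebras. Once Lyndon words are admitted, the same idea recovers Efrat's basis of this cohomology group for all $n$ and $p$.
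\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of a theorem of Efrat \cite{Efr23} on the cohomology of the Zassenhaus quotients of a free profinite group. We fix a prime $p$ and an integer $n\geq2$. Subgroups of profinite groups are understood to be closed, and homomorphisms to be continuous. The lower central series of a profinite group $G$ is $G^{(1)}=G$, $G^{(i+1)}=[G,G^{(i)}]$, and its $n$-th \textsl{$p$-Zassenhaus subgroup} is $G_{(n,p)}=\prod_{ip^j\geq n}(G^{(i)})^{p^j}$. We write $H^i(G)$ for cohomology with trivial coefficients $\Z/p$.

Let $S$ be the free profinite group on a set $X$, which also serves as an alphabet. The \textsl{shuffle product} $u\sha v$ of two words is the sum, with multiplicities, of all words obtained by interleaving $u$ and $v$. Let $\Sh(X)_{\indec,i}$ be the free $\Z$-module on the words of length $i$, modulo all $u\sha v$ with $u,v$ nonempty and $|u|+|v|=i$. For $n<p$, Efrat attaches a canonical class $\alpha_{w,n}\in H^2(S/S_{(n,p)})$ to each word $w$ of length $1$ or $n$. It is a Bockstein element in the first case, and lies in an $n$-fold Massey product in the second (see \S\ref{cohomology}). His theorem reads as follows.

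\begin{mainthm}
For $2\leq n<p$ and any set $X$, the map $w\mapsto\alpha_{w,n}$ induces an isomorphism
\[
\Bigl(\bigoplus_{x\in X}\Z/p\Bigr)\oplus\bigl(\Sh(X)_{\indec,n}\otimes\Z/p\bigr)\xrightarrow{\ \sim\ }H^2(S/S_{(n,p)}).
\]
\end{mainthm}

The case $n=2$ is implicit in the work of Labute \cite{Lab67}, and Vogel \cite{Vog05} obtained related results for $n=3$. Put $N=S_{(n,p)}$. It is standard that $H^2(S/N)$ is dual to the central subgroup
\[
A=N/N^p[S,N]\qquad\text{of}\qquad E=S/N^p[S,N].
\]
The proof in \cite{Efr23}, modeled on the treatment of the lower $p$-central filtration in \cite{Efr17} and \cite{Efr20}, matches two bases indexed by Lyndon words. It first finds generators of $A$, using Lazard's recursion for the Zassenhaus filtration, the identification of the associated graded object with a free restricted Lie algebra, a Hall basis of that algebra, and a commutator formula of Shalev. It then applies the triangularity of Lyndon words, the Chen--Fox--Lyndon infiltration identity, and Radford's theorem on the shuffle algebra. The later axiomatic version \cite{Efr24} follows the same plan, and in the Zassenhaus case takes its generators from \cite[Th.~4.6]{Efr23}. See \cite{EFT26} for recent work on these bases. We know of no other proof.

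We use none of the results just listed, and look instead at the \textsl{lower central series of $E$}. Since $p$-th powers are central in $E$, the quotients $E^{(i)}/E^{(i+1)}$ with $2\leq i\leq n$ are killed by $p$. Since $i$ is invertible modulo $p$, Dynkin's bracketing operator inverts the Magnus map on each of them, and identifies it with the dual of $\Sh(X)_{\indec,i}\otimes\Z/p$. The cases $i<n$ show that $A$ is generated by $E^{(n)}$ and the powers $x^p$, and the case $i=n$ computes $E^{(n)}$. Thus the map of the Main Theorem is seen to be well defined, injective and surjective all at once.

The proof occupies \S\S\ref{Lie}--\ref{isomorphism}. It quotes only basic facts on profinite groups and their cohomology, and the existence of the Lie ring of a lower central series. Its tools are classical, and what we contribute is their application to $E$. Lemma \ref{Dynkin} combines the Dynkin--Specht--Wever lemma with the Friedrichs--Ree criterion for Lie polynomials \cite{Ree58}; we include the usual short proofs (cf.\ \cite[Ch.~1]{Reu93}). The study of a lower central series by leading terms of power series goes back to Magnus \cite{Mag37}.

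Section \ref{Lyndon} is not needed for the Main Theorem. There the same idea yields the results of \cite{Efr23} for arbitrary $p$, namely the Lyndon basis and the shuffle epimorphism, and we determine when the latter is bijective.

Unless stated otherwise, $X$ is finite. Infinite sets are treated at the end of \S\ref{isomorphism}.

\section{Lie algebras and shuffles}
\label{Lie}
Let $T=\bigoplus_{i\geq0}T_i$ be the free associative $\F_p$-algebra on $X$, graded by length of words, with bracket $[f,g]=fg-gf$. Let $\bar T=T/T_{>n}$, and identify $\bar T_i$ with $T_i$ for $i\leq n$.

Let $\Delta\colon T\to T\otimes T$ be the algebra homomorphism with $\Delta x=x\otimes1+1\otimes x$ for $x\in X$. The space of \textsl{primitive} elements of degree $i\geq1$ is
\[
\Prim_i=\{f\in T_i\mid \Delta f=f\otimes1+1\otimes f\}.
\]
For a word $w$, the element $\Delta w$ is the sum of $u\otimes v$ over all ways to split $w$ into two complementary subsequences $u,v$. Hence the coefficient of $u\otimes v$ in $\Delta f$ is $(f,u\sha v)$, where $(\cdot,\cdot)$ is the bilinear form for which the words are orthonormal. So $\Prim_i$ is the orthogonal complement in $T_i$ of the shuffle products of nonempty words. In other words,
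\begin{equation}
\label{dual}
\Sh(X)_{\indec,i}\otimes\Z/p\ \cong\ \Hom(\Prim_i,\Z/p),
\end{equation}
where a word $w$ corresponds to the functional ``coefficient of $w$''.

\begin{lem}
\label{Dynkin}
Let $L$ be a graded Lie $\F_p$-algebra generated by elements $\bar x\in L_1$, $x\in X$, and let $\lambda\colon L\to\bar T$ be a Lie homomorphism with $\lambda\bar x=x$. For $1\leq i\leq n$ one has $\lambda L_i\subseteq\Prim_i$. If also $p\nmid i$, then $\lambda\colon L_i\to\Prim_i$ is bijective.
\end{lem}
\begin{proof}
All computations below take place in degrees $\leq n$. The inclusion holds because a bracket of primitive elements is primitive. Define a linear map $r\colon T\to L$ by
\[
r(1)=0,\qquad r(x_1\cdots x_i)=[\bar x_1,[\bar x_2,\ldots[\bar x_{i-1},\bar x_i]\ldots]].
\]
It suffices to show that $r\lambda$ on $L_i$, and $\lambda r$ on $\Prim_i$, are multiplication by $i$.

Let $\ad\colon T\to\End(L)$ be the algebra homomorphism with $\ad(x)=[\bar x,\cdot\,]$. Then $r(gx)=\ad(g)\bar x$ for $g\in T$. By the Jacobi identity and induction on the degree, $\ad(\lambda b)=[b,\cdot\,]$ for $b\in L$ of degree $\leq n$. Now $r\lambda$ is the identity on $L_1$. For $i\geq2$ the space $L_i$ is spanned by the $[\bar x,b]$ with $b\in L_{i-1}$, and inductively
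\[
r\lambda[\bar x,b]=r(x\cdot\lambda b)-r(\lambda b\cdot x)=(i-1)[\bar x,b]-[b,\bar x]=i[\bar x,b].
\]

Next put $D=\lambda r$, and define a linear map $\mu$ by $\mu(u\otimes v)=D(u)v$. We have $D(1)=0$, $D(x)=x$, and $D(xu)=xD(u)-D(u)x$ for a nonempty word $u$. Therefore, for words $u,v$,
\[
\mu(xu\otimes v+u\otimes xv)=
\begin{cases}
x\,\mu(u\otimes v),& u\neq1,\\
xv,& u=1.
\end{cases}
\]
Summing over the terms $u\otimes v$ of $\Delta w$ gives $\mu\Delta(xw)=x\,\mu\Delta(w)+xw$. By induction, $\mu\Delta$ is multiplication by $i$ on $T_i$. For $f\in\Prim_i$ we conclude that $if=\mu(f\otimes1+1\otimes f)=\lambda r(f)$.
\end{proof}

\section{The cohomology elements $\alpha_{w,n}$}
\label{cohomology}
Let $N$, $A$, $E$ be as in the Introduction, at first for any $n\geq2$. The subgroup $A$ is central in $E$, is killed by $p$, and contains $E^{(n)}$. In particular $E^{(n+1)}=1$. Being finitely generated, nilpotent and of finite exponent, $E$ is finite.

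For $\varphi\in\Hom(A,\Z/p)$, let $t(\varphi)\in H^2(S/N)$ be the class of the pushout along $\varphi$ of the central extension $1\to A\to E\to S/N\to1$. The following facts are standard.

\begin{lem}
\label{transgression}
\begin{enumerate}
\item[(a)] The map $t\colon\Hom(A,\Z/p)\to H^2(S/N)$ is an isomorphism.
\item[(b)] Let $U$ be a finite group with a central subgroup $Z=\Z/p$, and let $\rho\colon S\to U$ be a homomorphism with $\rho(N)\leq Z$. Then $\rho$ induces $\varphi\colon A\to Z$, and $t(\varphi)$ is the pullback along $S/N\to U/Z$ of the class of $1\to Z\to U\to U/Z\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Up to sign, $t$ is the transgression $H^1(N)^S\to H^2(S/N)$ in the five term exact sequence \cite[Prop.~1.6.7, Th.~2.4.4]{NSW08}. It is injective because $N\leq S^p[S,S]$, and surjective because $H^2(S)=0$.

(b) The map $\rho$ kills $N^p[S,N]$, so it induces a morphism of central extensions $E\to U$. This identifies the pushout with the pullback.
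\end{proof}

The \textsl{Magnus homomorphism} $\Lambda\colon S\to\Z_p\langle\langle X\rangle\rangle^\times$, into the units of the ring of non-commutative power series, is given by $x\mapsto1+x$. Let $\epsilon_w(\sigma)$ be the coefficient of $w$ in $\Lambda(\sigma)$. For series $f,g$ without constant term, the group commutator of $1+f$ and $1+g$ is
\begin{equation}
\label{commutator}
1+(1+f)^{-1}(1+g)^{-1}(fg-gf).
\end{equation}
Hence for $\sigma\in S^{(i)}$ the series $\Lambda(\sigma)-1$ has no terms of degree $<i$.

Now assume that $n<p$, so $N=S^pS^{(n)}$. Let $\bar\Lambda\colon S\to\bar T^\times$ be the reduction of $\Lambda$. For $f\in\bar T$ without constant term, $(1+f)^p=1+f^p=1$. Thus
\begin{equation}
\label{image of N}
\bar\Lambda(S^p)=1,\qquad\bar\Lambda(N)\leq1+T_n.
\end{equation}
The classes $\alpha_{w,n}$ of \cite[\S7]{Efr23} are the pullbacks in two cases of Lemma \ref{transgression}(b).

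\medskip
\noindent\textsl{Words of length $1$.} For $x\in X$ take $U=\Z/p^2$, $Z=p\Z/p^2\Z$ and $\rho=\epsilon_x\bmod p^2$. The pullback $\alpha_{x,n}$ is the Bockstein of $\epsilon_x\bmod p$. By the lemma,
\[
\alpha_{x,n}=t(\varphi_x),\qquad\text{where }\varphi_x=p^{-1}\epsilon_x\bmod p.
\]

\noindent\textsl{Words of length $n$.} Write $\U_i(R)$ for the group of upper unitriangular matrices of size $i+1$ over a ring $R$. For $w=x_1\cdots x_n$ take $U=\U_n(\Z/p)$, let $Z$ consist of the matrices which differ from the identity only in the upper right corner, and let
\begin{equation}
\label{rho}
\rho(\sigma)=\bigl(\epsilon_{x_k\cdots x_{l-1}}(\sigma)\bigr)_{1\leq k\leq l\leq|w|+1}.
\end{equation}
This is a homomorphism because $\Lambda$ is, and $\rho(N)\leq Z$ by (\ref{image of N}). In Dwyer's description of Massey products \cite{Dwy75}, with signs as in \cite{Efr23}, the pullback $\alpha_{w,n}$ belongs to the Massey product of $\epsilon_{x_1},\ldots,\epsilon_{x_n}$ modulo $p$. By the lemma,
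\[
\alpha_{w,n}=t(\varphi_w),\qquad\text{where }\varphi_w=\epsilon_w\bmod p.
\]

\section{The shuffle isomorphism}
\label{isomorphism}
We keep the assumption $n<p$. Commutators make $\gr E=\bigoplus_{i\geq1}E^{(i)}/E^{(i+1)}$ a graded Lie ring, generated by the cosets $\bar x$ of the elements $x\in X$ \cite[Part I, Ch.~II]{Ser92}.

The group $1+T_n$ is central in $\bar T^\times$ and is killed by $p$. So by (\ref{image of N}), $\bar\Lambda$ factors through $E$. Send the coset of $\sigma\in E^{(i)}$ to the degree $i$ part of $\bar\Lambda(\sigma)$. By (\ref{commutator}), this defines a homomorphism of Lie rings $\lambda\colon\gr E\to\bar T$ with $\lambda\bar x=x$.

\begin{prop}
\label{layers}
For $2\leq i\leq n$, the map $\lambda$ is an isomorphism of $E^{(i)}/E^{(i+1)}$ onto $\Prim_i$.
\end{prop}
\begin{proof}
Since $x^p$ is central in $E$, we have $p[\bar x,b]=[p\bar x,b]=0$ for all $x\in X$ and $b\in\gr E$. Hence $\gr E$ coincides in degrees $\geq2$ with the Lie $\F_p$-algebra $L=\gr E/p\gr E$. Apply Lemma \ref{Dynkin} to $L$, noting that $i<p$.
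\end{proof}

\begin{prop}
\label{structure of A}
The homomorphism
\[
\Phi\colon A\to(\Z/p)^X\oplus T_n,\qquad
\Phi(a)=\Bigl((\varphi_x(a))_{x\in X},\ \sum_{|w|=n}\varphi_w(a)w\Bigr),
\]
is an isomorphism of $A$ onto $(\Z/p)^X\oplus\Prim_n$.
\end{prop}
\begin{proof}
Let $a\in A\cap E^{(i)}$ with $2\leq i<n$. By (\ref{image of N}), the degree $i$ part of $\bar\Lambda(a)$ is zero, so $a\in E^{(i+1)}$ by Proposition \ref{layers}. Therefore $A\cap E^{(2)}=E^{(n)}$. The image of $A=E^pE^{(n)}$ in the abelian group $E/E^{(2)}$ is generated by the powers $x^p$, $x\in X$. Consequently $A$ is generated by these powers and $E^{(n)}$.

The second component of $\Phi(a)$ is $\bar\Lambda(a)-1$. So $\Phi$ maps the powers $x^p$ to the standard basis of $(\Z/p)^X\oplus0$, by (\ref{image of N}). It maps $E^{(n)}$ isomorphically onto $0\oplus\Prim_n$, by Proposition \ref{layers} and since $E^{(n+1)}=1$. As $A$ is an $\F_p$-linear space, the assertion follows.
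\end{proof}

\begin{proof}[Proof of the Main Theorem]
For finite $X$, dualize Proposition \ref{structure of A} and use (\ref{dual}) and Lemma \ref{transgression}(a). This gives isomorphisms
\[
\Bigl(\bigoplus_{x\in X}\Z/p\Bigr)\oplus\bigl(\Sh(X)_{\indec,n}\otimes\Z/p\bigr)
\xrightarrow{\ \Phi^*\ }\Hom(A,\Z/p)\xrightarrow{\ t\ }H^2(S/N).
\]
They send a word $w$ of length $1$ or $n$ to $\varphi_w$, and then to $\alpha_{w,n}$.

For arbitrary $X$, the group $S$ is the inverse limit of the free profinite groups $S_Y$ on the finite subsets $Y$ of $X$, where $S\to S_Y$ kills $X\setminus Y$ \cite[Lemma 17.4.9]{FJ08}. This projection maps $N$ onto $(S_Y)_{(n,p)}$, so $H^2(S/N)=\varinjlim H^2(S_Y/(S_Y)_{(n,p)})$. For a word $w$ in $Y$, the homomorphism $\rho$ defining $\alpha_{w,n}$ factors through $S_Y$, so inflation preserves $\alpha_{w,n}$. The left-hand side of the theorem is also the direct limit of its analogs for the sets $Y$. Hence the isomorphisms for the finite sets $Y$ give the one for $X$.
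\end{proof}

\section{The Lyndon basis}
\label{Lyndon}
In this section $n\geq2$ and $p$ are arbitrary. For $i\geq1$ let $j(i)$ be the least $j\geq0$ with $ip^j\geq n$, and let $J(n)=\{\lceil n/p^k\rceil\mid k\geq0\}$. Since $j(i)\leq k$ if and only if $i\geq\lceil n/p^k\rceil$, the set $J(n)$ consists of $1$ and of the $i\geq2$ with $j(i-1)>j(i)$. Put $e(i)=j(i)+1$ for $i\in J(n)$, and $e(i)=j(i)$ otherwise. Then
\begin{equation}
\label{e}
e(i)=\min\{j(i)+1,\ j(i-1)\}\qquad(i\geq2).
\end{equation}
In particular $e$ is weakly decreasing, and it vanishes for $i>n$. So $\Z_p\langle\langle X\rangle\rangle$ has a graded quotient ring $B=\Z_p\oplus B_1\oplus\cdots\oplus B_n$, where $B_i$ is the free $\Z/p^{e(i)}$-module on the words of length $i$. It takes over the role of $\bar T$.

The first assertion of the next lemma is \cite[Prop.~5.1]{Efr23}; see \cite{CE16} for discrete groups.

\begin{lem}
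\label{divisibility}
One has $\epsilon_w(N)\subseteq p^{j(|w|)}\Z_p$ for every nonempty word $w$. The reduction $\Lambda_B\colon S\to B^\times$ of $\Lambda$ factors through $E$.
\end{lem}
\begin{proof}
For $m\geq1$ let $I_m\subseteq B$ be the span of the elements $p^jw$ with $|w|p^j\geq m$. Then $I_lI_m\subseteq I_{l+m}$ and $pI_m\subseteq I_{pm}$, so $f\in I_m$ implies $(1+f)^p\in1+I_{pm}$. As $\Lambda_B(S^{(i)})\leq1+I_i$, we get $\Lambda_B(N)\leq1+I_n$, which is the first assertion. By (\ref{e}), $I_n=\bigoplus_{i\geq1}p^{j(i)}B_i$ is annihilated by $p$, and on both sides by $X$. So the group $1+I_n$ is central and killed by $p$, which gives the second.
\end{proof}

Let $w$ have length $i\in J(n)$. Formula (\ref{rho}) defines $\rho\colon S\to\U_i(\Z/p^{j(i)+1})$. By the lemma, $\rho$ maps $N$ into the central subgroup $Z\cong\Z/p$ of matrices which differ from the identity only in the upper right corner, by a multiple of $p^{j(i)}$. Efrat's class $\alpha_{w,n}$ is the resulting pullback (\cite[\S7]{Efr23}, \cite{Efr24}). By Lemma \ref{transgression}(b),
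\[
\alpha_{w,n}=t(\varphi_w),\qquad\text{where }\varphi_w=p^{-j(i)}\epsilon_w\bmod p.
\]

Fix a total order on $X$. A \textsl{Lyndon word} is a nonempty word which alphabetically precedes each of its nonempty proper suffixes. We quote the following classical result \cite[Th.~4.9, Th.~5.1]{Reu93}: Each Lyndon word $w$ has a bracketing $P_w$ such that the $P_w$ span the free Lie ring on $X$, and in $\Z\langle X\rangle$
\begin{equation}
\label{triangular}
P_w=w+(\text{a combination of larger words of the same length}).
\end{equation}

Parts (a) and (b) below are due to Efrat \cite[\S\S8--9]{Efr23}. The new step is the proof of spanning in (a). The arguments for independence and for (b) are his, the latter being a form of the Chen--Fox--Lyndon identity \cite{CFL58}.

\begin{thm}
Let $X$ be any totally ordered set.
\begin{enumerate}
\item[(a)] The classes $\alpha_{w,n}$, for Lyndon words $w$ with $|w|\in J(n)$, form a basis of $H^2(S/S_{(n,p)})$.
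\item[(b)] The map $w\mapsto\alpha_{w,n}$ induces an epimorphism
\[
\bigoplus_{i\in J(n)}\Sh(X)_{\indec,i}\otimes\Z/p\longrightarrow H^2(S/S_{(n,p)}).
\]
\item[(c)] For $|X|\geq2$, it is bijective if and only if $p$ divides no element of $J(n)$.
\end{enumerate}
\end{thm}
\begin{proof}
The limit argument of \S\ref{isomorphism} reduces us to finite $X$. For the ``only if'' in (c), note here that the transition maps on the left-hand side are injective: they are split by killing the words which contain a new letter.

\medskip
(a) As in \S\ref{isomorphism}, $\Lambda_B$ induces a Lie homomorphism $\lambda\colon\gr E\to B$. For $\sigma\in E^{(i)}$, the power $\sigma^{p^{j(i)}}$ lies in $A$, so it is central and of order dividing $p$. Hence $p^{j(i)+1}$ kills $\gr_iE$, and $p^{j(i)}$ kills $\gr_{i+1}E=[\gr_1E,\gr_iE]$. By (\ref{e}), $p^{e(i)}$ kills $\gr_iE$ for every $i$.

For a Lyndon word $w$ of length $i$, let $\tau_w\in E^{(i)}$ be the group commutator bracketed like $P_w$. The cosets $\bar\tau_w$ span $\gr_iE$, and $\lambda\bar\tau_w=P_w$. Let $1\neq a\in A$, say $a\in E^{(i)}\setminus E^{(i+1)}$. Write its coset as $\sum c_w\bar\tau_w$ with $c_w\in\Z/p^{e(i)}$, and take the least $w$ with $c_w\neq0$. By (\ref{triangular}),
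\[
\epsilon_w(a)\equiv c_w\not\equiv0\pmod{p^{e(i)}}.
\]
But $p^{j(i)}$ divides $\epsilon_w(a)$, so $i\in J(n)$ and $\varphi_w(a)\neq0$. Thus the $\varphi_w$, for Lyndon words $w$ with $|w|\in J(n)$, have trivial common kernel, so they span $\Hom(A,\Z/p)$.

For such a word put $\sigma_w=\tau_w^{p^{j(|w|)}}\in A$. By (\ref{triangular}), $\varphi_w(\sigma_w)=1$, while $\varphi_u(\sigma_w)=0$ if $u$ is shorter than $w$, or has the same length and precedes $w$. So the $\varphi_w$ form a basis of $\Hom(A,\Z/p)$, and the $\sigma_w$ form a basis of $A$. Now apply $t$.

\medskip
(b) Fix $i\in J(n)$, and compute modulo $p^{j(i)+1}$ and modulo terms of total degree $>i$. The algebra homomorphism $\Delta'\colon x\mapsto x\otimes1+1\otimes x+x\otimes x$ satisfies $\Delta'\Lambda(\sigma)=\Lambda(\sigma)\otimes\Lambda(\sigma)$ for $\sigma\in X$, and hence for all $\sigma\in S$. For $\sigma\in N$, Lemma \ref{divisibility} gives $\Lambda(\sigma)=1+p^{j(i)}f$, where $f=\sum_{|w|=i}\varphi_w(\sigma)w\in T_i$. Comparing terms of degree $i$, we get $\Delta f=f\otimes1+1\otimes f$. So $f$ is orthogonal to the shuffle products of nonempty words, for every $\sigma\in N$. This means that the linear map $w\mapsto\varphi_w$ kills these products. The map in (b) is therefore well defined, and it is surjective by (a).

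\medskip
(c) Let $L$ be the Lie subalgebra of $\bar T$ generated by $X$. For $i\leq n$, the $P_w$ with $|w|=i$ form a basis of $L_i\subseteq\Prim_i$, by (\ref{triangular}). Counting dimensions with (a) and (\ref{dual}), we see that the map is bijective if and only if $L_i=\Prim_i$ for all $i\in J(n)$. When $p\nmid i$, this equality holds by Lemma \ref{Dynkin}. When $i=pk$, take letters $x<y$ and the Lyndon word $w=x^{k-1}y$. Then $P_w^p$ is primitive, and its least word $w^p$ is not Lyndon. By (\ref{triangular}), $P_w^p\notin L_i$.
\end{proof}

\end{document}
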